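\documentclass[10pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SC}{\operatorname{SC}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hull}{\operatorname{Hull}}
\newcommand{\Vor}{\operatorname{Vor}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\calH}{\mathcal H}
\newcommand{\calC}{\mathcal C}
\newcommand{\calK}{\mathcal K}
\newcommand{\calP}{\mathcal P}
\newcommand{\calR}{\mathcal R}
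\newcommand{\calU}{\mathcal U}
\newcommand{\ol}{\overline}

\begin{document}

\title[Approximation by Uniquely Ergodic Subset Currents]{Approximation by Uniquely Ergodic Branching Subset Currents on Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset current on a hyperbolic group $G$ is \emph{support-uniquely ergodic} if its support carries only its multiples. For torsion-free $G$, Kapovich constructed branching examples by induction from a malnormal free subgroup. We determine where such currents lie, for every non-elementary hyperbolic group. An open set of currents contains a non-rational support-uniquely ergodic current if and only if it contains a current whose support does not have $\partial G$ as a leaf. The approximating laminations can be chosen minimal, filling and genuinely branching, with any prescribed metrizable Choquet simplex of currents.

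We deduce that these currents are dense in the space of all subset currents for every cubulated hyperbolic group, including free and surface groups, and for every uniform lattice in $\Isom(\mathbb H^n)$. Density fails under property~(T). We also show that finite cost is the only restriction on their orbit equivalence relations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bonahon's geodesic currents on a non-elementary hyperbolic group $G$ are invariant measures on pairs of boundary points~\cite{Bon91}. Kapovich and Nagnibeda~\cite{KN13} replaced pairs by the space
\[
 \calH(\partial G)=\{S\subseteq\partial G: S\text{ is closed and }\#S\ge2\}
\]
with the Hausdorff topology. A \emph{subset current} is a $G$-invariant Radon measure on $\calH(\partial G)$. These measures form a cone $\SC(G)$, which carries the weak-* topology. An infinite quasiconvex subgroup $H$ defines the counting current $\eta_H=\sum_{gH\in G/H}\delta_{g\Lambda H}$, and multiples of counting currents are called \emph{rational}. They have countable support. They are dense when $G$ is a free group~\cite{KN13} or the group of a closed orientable surface~\cite{Sas22}.

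A \emph{subset lamination} is a closed invariant set $L\subseteq\calH(\partial G)$, and its elements are its \emph{leaves}. We write $\SC_G(L)$ for the cone of currents supported in $L$. A current $\mu\ne0$ is \emph{support-uniquely ergodic} if $\SC_G(\supp\mu)$ is a single ray.

Kapovich~\cite[Theorem~1]{Kap26} proved that nonabelian free groups and closed hyperbolic surface groups admit a support-uniquely ergodic current with uncountably many leaves, all of them Cantor sets. He also realized every metrizable Choquet simplex as a base of $\SC_G(L)$ with $L$ minimal, and extended both results to torsion-free hyperbolic groups~\cite[Theorem~2, Corollaries~5.6 and~6.4]{Kap26}. His laminations are built in $F_4$ and induced through a malnormal quasiconvex copy $H$ of $F_4$ in $G$, so every leaf lies in a translate of $\Lambda H$.

Here we ask which currents can be approximated by support-uniquely ergodic ones. There is an evident obstruction. The boundary $\partial G$ is a fixed point of $\calH(\partial G)$, so any lamination having it as a leaf carries $\eta_G=\delta_{\partial G}$. Call a current $\mu$ \emph{porous} if $\partial G\notin\supp\mu$. Call a lamination \emph{filling} if none of its leaves lies in the limit set of a quasiconvex subgroup of infinite index. Our first result says that there is no other obstruction.

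\begin{mainthm}[Approximation]\label{main:approx}
Let $G$ be any non-elementary hyperbolic group and let $\calU\subseteq\SC(G)$ be open. The following are equivalent.
\begin{enumerate}[(1)]
\item $\calU$ contains a porous current.
\item $\calU$ contains a support-uniquely ergodic current that is not a multiple of $\eta_G$.
\item For every nonempty metrizable Choquet simplex $\calK$ there is a subset lamination $L$ such that:
\begin{enumerate}[(a)]
\item $L$ is minimal, uncountable and filling;
\item every leaf of $L$ is perfect and nowhere dense in $\partial G$;
\item $\SC_G(L)$ has a compact convex base that is affinely homeomorphic to $\calK$ and contained in $\calU$.
\end{enumerate}
\end{enumerate}
If $\calU$ contains a porous current whose support consists of totally disconnected sets, then $L$ can be chosen so that all its leaves are Cantor sets.
\end{mainthm}

Theorem~\ref{main:approx} is proved in Section~\ref{sec:approx}. Every nonzero current carried by $L$ has support $L$ and is therefore non-rational. Taking $\calU=\SC(G)$ gives the existence and universality theorems of~\cite{Kap26} for all non-elementary hyperbolic groups, with torsion allowed and with filling laminations.

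Density in the whole of $\SC(G)$ can be tested on a single current.

\begin{mainthm}[Density]\label{main:density}
Let $G$ be a non-elementary hyperbolic group. The non-rational support-uniquely ergodic currents are dense in $\SC(G)$ if and only if $\eta_G$ is a limit of porous currents. In that case Theorem~\ref{main:approx}(3) holds for every nonempty open set $\calU$. Density holds if
\begin{enumerate}[(1)]
\item $G$ acts properly and cocompactly on a $\operatorname{CAT}(0)$ cube complex, or
\item $G$ is a uniform lattice in $\Isom(\mathbb H^n)$, where $n\ge2$.
\end{enumerate}
It fails if $G$ has property~\textup{(T)}.
\end{mainthm}

Theorem~\ref{main:density} is proved in Section~\ref{sec:density}. A nowhere dense subset of a circle or of a Cantor set is totally disconnected, so we obtain the following.

\begin{cor}\label{cor:free-surface}
Let $G$ be a nonabelian free group of finite rank or a closed hyperbolic surface group. Every subset current on $G$ is a limit of support-uniquely ergodic currents whose supports are uncountable, filling, and made up of Cantor sets.
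\end{cor}

The measurable dynamics can be prescribed as well. The \emph{orbit relation} of an ergodic current is the restriction of the $G$-orbit equivalence relation to a set of finite positive measure. It is well defined up to stable isomorphism. For cost, see~\cite{Gab00,KM04}.

\begin{mainthm}[Orbit relations]\label{main:orbit}
Let $G$ be a non-elementary hyperbolic group.
\begin{enumerate}[(1)]
\item The orbit relation of every nonatomic ergodic subset current has finite cost.
\item Let $e_1,e_2,\dots$ be finitely or countably many distinct extreme points of a metrizable Choquet simplex $\calK$. Let $\calR_1,\calR_2,\dots$ be ergodic measure-preserving countable equivalence relations of finite cost on nonatomic standard probability spaces. There are an uncountable minimal filling lamination $L$ with Cantor leaves and an affine homeomorphism from $\calK$ to a base of $\SC_G(L)$ such that, for every $i$, the image of $e_i$ has orbit relation stably isomorphic to $\calR_i$.
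\end{enumerate}
For free groups and closed orientable surface groups, the base in~(2) can be placed in any nonempty open subset of $\SC(G)$.
\end{mainthm}

Theorem~\ref{main:orbit} is proved in Section~\ref{sec:orbit}. In particular, every nonatomic ergodic subset current is stably orbit equivalent to a support-uniquely ergodic one with Cantor leaves.

The construction keeps the leaves of the given current and joins them together. On the hull of each leaf we mark a sparse invariant random set of points from which the whole hull looks small. We connect the marked points by long edges, so that the hulls are arranged in a tree. The connections follow a minimal uniquely ergodic homeomorphism of the space of marked leaves, and this alone forces unique ergodicity. Because the marked points are rare, the new current is close to the old one. Malnormal subgroups play no role.

Coding a subshift by the directions at the vertices of a tree, and using Downarowicz's theorem~\cite{Dow91} to prescribe the simplex, are ideas from~\cite{Kap26}. The connecting homeomorphism comes from Akin's theorem on good measures~\cite{Akin05}. The filling argument adapts an idea of Bestvina--Feighn--Handel~\cite[Proposition~2.4]{BFH97}. Quasiconvex subgroups of nearly full growth in cubulated groups were constructed by Dahmani--Futer--Wise~\cite{DFW19}, and the property~(T) obstruction is of the kind found by Glasner--Weiss~\cite{GW97}. Theorem~\ref{main:orbit} is modelled on realization theorems of Kornfeld--Ormes for Cantor minimal systems~\cite{KO06} and of Bowen for invariant random subgroups~\cite{Bow15}.

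\begin{rem}[What is not asserted]
We do not give an algebraic description of the groups for which $\eta_G$ is a limit of porous currents. For the remaining groups, we do not decide whether every current without an atom at $\partial G$ is such a limit.
\end{rem}

Section~\ref{sec:prelim} contains preliminaries. Section~\ref{sec:gluing} develops the gluing construction and Section~\ref{sec:scaffolds} produces the marked points. Sections~\ref{sec:approx}--\ref{sec:orbit} prove the three theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Boundaries and hulls}

\begin{conv}[Hyperbolic-group notation]
Throughout, $G$ is a non-elementary hyperbolic group with a word metric $d$, length function $|\cdot|$, and closed balls $B_t$ about $1$. We fix a compatible metric $\varrho$ on $\ol G=G\cup\partial G$ and compare closed subsets of $\ol G$ in its Hausdorff metric. For $N\subseteq G$ put $\Lambda N=\ol N\cap\partial G$. The Gromov product is extended to $\ol G$ by lower limits, so it is lower semicontinuous. Two distinct points are $\varrho$-close exactly when their product at $1$ is large. We fix an integer $\delta\ge1$ such that, for $v,w\in G$ and $x,y,z\in\ol G$:
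\begin{enumerate}[(H1)]
\item $(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta$;
\item $\limsup(x_j|y_j)_w\le(x|y)_w+\delta$ whenever $x_j\to x$ and $y_j\to y$;
\item $d(v,w)-\delta\le(x|v)_w+(x|w)_v\le d(v,w)$, with equality on the right if $x\in G$;
\item $(x|y)_w\le d(w,[x,y])\le(x|y)_w+\delta$ for every geodesic $[x,y]$.
\end{enumerate}
\end{conv}

See~\cite{Gro87,BH99} for these facts and for the following ones. The boundary is perfect, and $G$ acts minimally on it and properly on distinct triples. An element $t$ of infinite order has north--south dynamics from $t^-$ to $t^+$, and the points $t^-$ are dense. The kernel of the boundary action is finite. Dividing by it changes neither the currents, nor their orbit relations, nor the filling laminations. In proving Theorems~\ref{main:approx} and~\ref{main:orbit} we may therefore assume that the action is faithful.

\begin{lem}\label{lem:boundary}
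\begin{enumerate}[(1)]
\item If a lamination $L$ has a leaf with nonempty interior, then $\partial G\in L$.
\item If $G$ acts faithfully on $\partial G$, then some boundary point has trivial stabilizer.
\end{enumerate}
\end{lem}

\begin{proof}
If $t^-$ is interior to $S$, then $t^nS\to\partial G$. This proves~(1). Suppose that $g$ fixes a nonempty open set pointwise, and choose $t^-$ in that set. Any compact subset of $\partial G\setminus\{t^+\}$ is fixed pointwise by $t^ngt^{-n}$ for large $n$. By properness on triples, one element occurs infinitely often in this sequence. That element fixes $\partial G$, so $g=1$. Baire's theorem now gives~(2).
\end{proof}

For nonempty $Z\subseteq\ol G$ and $g\in G$ put
\[
 h_Z(g)=\min_{x,y\in Z}(x|y)_g.
\]
This is a $1$-Lipschitz function of $g$, which measures the distance to the convex hull of $Z$. When $h_Z$ is finite, (H1) and (H3) show that for all $g,w\in G$ there is $x\in Z$ with
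\begin{equation}\label{eq:shadow}
 (w|x)_g\le h_Z(g)+\delta
 \qquad\text{and}\qquad
 (g|x)_w\ge d(w,g)-h_Z(g)-2\delta .
\end{equation}
The first inequality can also be achieved for $w\in\partial G$. The sets
\[
 \calC_r=\{S\in\calH(\partial G):h_S(1)\le r\}
\]
are compact, and every compact subset of $\calH(\partial G)$ lies in one of them.

A nonempty set $N\subseteq G$ is \emph{$k$-quasiconvex} if $d(g,N)\le h_N(g)+k$ for all $g$. By (H4) this is the usual notion, up to a change of constant. We say that $N$ is \emph{$k$-tied} to $S\in\calH(\partial G)$ if $|d(g,N)-h_S(g)|\le k$ for all $g$. For example, the set $\Hull S$ of vertices on geodesic lines with both ends in $S$ is $\delta$-tied to $S$.

A family of subsets of $G$ is \emph{uniformly porous} if for every $r$ there is $R$ such that, for each member $N$, every ball of radius $R$ contains a point at distance more than $r$ from $N$.

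\begin{lem}\label{lem:tied}
\begin{enumerate}[(1)]
\item If $N$ is $k$-tied to $S$, then $\Lambda N=S$ and $N$ is $(k+4\delta)$-quasiconvex.
\item If $N_j\to N\ne\varnothing$ in $2^G$ and $N_j$ is $k$-tied to $S_j$, then $S_j\to\Lambda N$ in $\calH(\partial G)$.
\item The intersection of the $(k+2\delta)$-neighborhoods of two $k$-quasiconvex sets is empty or $(k+5\delta)$-quasiconvex.
\item If $L$ is a lamination and $\partial G\notin L$, then the hulls of its leaves are uniformly porous.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By~\eqref{eq:shadow}, for $g\in G$ and $n\in N$ there is $\xi\in S$ with $(n|\xi)_g\ge d(g,n)-k-2\delta$. Taking $g=1$ gives $\Lambda N\subseteq S$. Applying this to two points of $N$ and using (H1) twice gives $h_N(g)\ge d(g,N)-k-4\delta$. Finally $S\subseteq\Lambda N$, since $\Hull S$ lies within $k$ of $N$.

(2) Let $S$ be a subsequential limit of $S_j$. By semicontinuity and (H2), $S$ is not a singleton and $N$ is $(k+\delta)$-tied to it. Hence $S=\Lambda N$.

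(3) Let $x,y$ lie in the intersection, and let $w\in[x,y]$ be more than $k+4\delta$ from both. Choose $x',y'$ in one of the two given sets, within $k+2\delta$ of $x,y$. Then $(x|x')_w>2\delta$ and $(y|y')_w>2\delta$, while $(x|y)_w=0$. So $(x'|y')_w\le2\delta$ by (H1), and $w$ is within $k+2\delta$ of that set. Thus $[x,y]$ stays within $k+4\delta$ of the intersection. Now apply (H4).

(4) By invariance it suffices to find $R$ such that each $S\in L$ has $h_S(g)>r$ for some $g\in B_R$. If $S\notin\calC_r$, take $g=1$. Otherwise take $g$ close to a point of $\partial G\setminus S$. The condition $h_S(g)>r$ is open in $S$, and $L\cap\calC_r$ is compact.
\end{proof}

\subsection{Set processes}

A \emph{process} is a $G$-invariant Borel measure $\sigma$ on the nonempty subsets of $G$ whose \emph{intensity} $|\sigma|=\sigma\{N:1\in N\}$ is finite. Enumerate $G$ in order of nondecreasing length. For $N\ni1$ define the Voronoi cell
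\[
 \Vor(N)=\{g\in G: g^{-1}\text{ is the first element of }g^{-1}N\}.
\]
Then $d(g,N)=|g|$ for $g\in\Vor(N)$, and $N\cap\Vor(N)=\{1\}$. Every nonempty subset of $G$ is uniquely of the form $g^{-1}N$ with $1\in N$ and $g\in\Vor(N)$. Hence
\begin{equation}\label{eq:voronoi}
 \int F\,d\sigma=\int_{\{1\in N\}}\ \sum_{g\in\Vor(N)}F(g^{-1}N)\,d\sigma(N).
\end{equation}
Conversely, a finite measure on $\{1\in N\}$ that is invariant under the root changes $N\mapsto n^{-1}N$, $n\in N$, extends to a process by this formula.

A \emph{test function} is a continuous function on the nonempty closed subsets of $\ol G$ that vanishes on all sets of sufficiently small diameter. Every element of $C_c(\calH(\partial G))$ extends to one. For a test function $f$ there is $r$ such that $f(\ol Z)\ne0$ implies $h_Z(1)\le r$. Put $\sigma(f)=\int f(\ol N)\,d\sigma(N)$.

\begin{defn}[Convergence to a current]
Processes $\sigma_j$ \emph{converge} to $\mu\in\SC(G)$ if $|\sigma_j|\to0$ and $\sigma_j(f)\to\mu(f)$ for every test function $f$.
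\end{defn}

In that case, for every $r$,
\begin{equation}\label{eq:tight}
 \limsup_j\sigma_j\{N:h_N(1)\le r\}<\infty.
\end{equation}
Indeed, the sets meeting $B_r$ have measure at most $|B_r|\,|\sigma_j|$, and the other sets with $h_N(1)\le r$ have $\varrho$-diameter bounded below.

\begin{defn}[F{\o}lner sequence]
A \emph{porous F{\o}lner sequence} is a sequence of processes $\nu_j$ with the following properties. Each $\nu_j$ is concentrated on a uniformly porous family of $k$-quasiconvex sets, with $k$ independent of $j$. For every $t$,
\[
 \nu_j\{T:T\supseteq B_t\}\to1\qquad\text{and}\qquad \nu_j\{T:T\cap B_t\ne\varnothing\}\to1.
\]
\end{defn}

The porosity constants are allowed to depend on $j$.

\section{Gluing quasiconvex sets into trees}\label{sec:gluing}

\subsection{Letters and gluing systems}

\begin{conv}[Directions]\label{conv:directions}
Fix $q\ge2$ and distinct points $\xi_i\in\partial G$, for $-q\le i\le q$. Put $\kappa=2\delta+\max_{i\ne j}(\xi_i|\xi_j)_1$. Fix $\ell\ge10\kappa$ and consider the open sets
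\[
 U_i=\{x\in\ol G:(x|\xi_i)_1>\ell\},\qquad V_i=\{x\in\ol G:(x|\xi_i)_1>\ell/2\}.
\]
An \emph{$i$-letter} is an element $g\in U_i\cap G$ with $g^{-1}\in U_{-i}$. A set $N\subseteq G$ is \emph{exposed} if $n^{-1}n'\in U_0$ for all distinct $n,n'\in N$.
\end{conv}

By (H1) and semicontinuity, the closures $\ol V_i$ are pairwise disjoint, and
\begin{equation}\label{eq:transverse}
 (x|x')_1\le\kappa\qquad\text{for }x\in\ol V_i,\ x'\in\ol V_j,\ i\ne j.
\end{equation}
They shrink to the points $\xi_i$ as $\ell\to\infty$.

\begin{lem}\label{lem:letters}
There is $b\ge2$, depending only on $G$, such that for every $i\ne0$ the group $G$ is generated by $b$ elements that are $i$-letters.
\end{lem}

\begin{proof}
Let $\Sigma\ni1$ be a finite generating set and put $b=|\Sigma|$. Choose $u_n\to\xi_i$ and $v_n^{-1}\to\xi_{-i}$ such that $u_n^{-1}\to\alpha$ and $v_n\to\beta$ in $\partial G$. Multiplying all $v_n$ on the left by one element, we may assume that $s\beta\ne\alpha$ for $s\in\Sigma$. Then $(u_n^{-1}|sv_n)_1$ is bounded, so
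\[
 (u_nsv_n|u_n)_1=|u_n|-(u_n^{-1}|sv_n)_1\to\infty .
\]
Thus $u_nsv_n\to\xi_i$, and likewise $(u_nsv_n)^{-1}\to\xi_{-i}$. For large $n$ the elements $u_nsv_n$ are $i$-letters. The group they generate contains $u_n\Sigma u_n^{-1}$.
\end{proof}

\begin{defn}[Gluing system]
A \emph{gluing system} consists of the following data.
\begin{enumerate}[(1)]
\item A nonempty compact set $\Omega^0\subseteq2^G$, invariant under root changes, whose members contain $1$, are exposed, and are uniformly quasiconvex.
\item A space $\Omega=\Omega^0\times Z$, with $Z$ compact, metrizable and zero-dimensional.
\item For $1\le i\le q$, a homeomorphism $\phi_i:\Omega_i\to\Omega_{-i}$ between clopen subsets of $\Omega$, and a locally constant map $c_i$ from $\Omega_i$ to the $i$-letters. We require $\Omega_{\pm1}=\Omega_{\pm2}=\Omega$.
\end{enumerate}
Put $\phi_{-i}=\phi_i^{-1}$ and $c_{-i}(\phi_i\omega)=c_i(\omega)^{-1}$.
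\end{defn}

Let $\omega=(N,z)\in\Omega$. If $i\ne0$ and $\omega\in\Omega_i$, there is one \emph{move of type $i$} at $\omega$; it leads to $\phi_i\omega$ and has label $c_i(\omega)$. For every $n\in N\setminus\{1\}$ there is a \emph{move of type $0$}; it leads to $(n^{-1}N,z)$ and has label $n$. The label of a move of type $i$ is always an $i$-letter, and the move has an inverse of type $-i$.

The label of a path of moves is the product of the labels. A path is \emph{reduced} if no move of type $i$ is immediately followed by one of type $-i$. Two such moves either cancel or, when $i=0$, merge into one. So every path can be reduced without changing its label or its endpoints.

\begin{lem}[Ping-pong]\label{lem:pingpong}
Suppose that a nonempty reduced path has labels $g_1,\dots,g_n$ and begins with a move of type $i$. Then $g_1\cdots g_n\in V_i$ and $|g_1\cdots g_n|\ge\frac12\sum_a|g_a|$.
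\end{lem}

\begin{proof}
This is clear for $n=1$. Otherwise, by induction, $x=g_2\cdots g_n\in V_j$ for some $j\ne-i$. By~\eqref{eq:transverse}, $(g_1^{-1}|x)_1\le\kappa$. Hence $|g_1x|\ge|g_1|+|x|-2\kappa$ and $(g_1x|g_1)_1\ge|g_1|-\kappa$. Since $|g_1|>\ell\ge10\kappa$, both assertions follow, the first by (H1).
\end{proof}

Let $M(\omega)\subseteq G$ be the set of labels of paths starting at $\omega$. By Lemma~\ref{lem:pingpong}, a path with trivial label reduces to the empty path. So the endpoint of a path with label $m\in M(\omega)$ depends only on $m$; we denote it by $\omega\cdot m$. The length estimate shows that $M:\Omega\to2^G$ is continuous. Define
\[
 \Phi(\omega)=\Lambda M(\omega),\qquad L=G\,\Phi(\Omega).
\]
Then
\begin{equation}\label{eq:equivariance}
 M(\omega\cdot m)=m^{-1}M(\omega),\qquad \Phi(\omega\cdot m)=m^{-1}\Phi(\omega).
\end{equation}

Let $m\in M(\omega)$, and suppose that a move of type $i$ is available at $\omega\cdot m$. The \emph{branch} of type $i$ at $m$ consists of the points $mg$, where $g$ labels a reduced path from $\omega\cdot m$ beginning with type $i$. The corresponding \emph{block} consists of $m$ and those points $mg$ for which the path is a single move. A block of type $0$ is a translate of a member of $\Omega^0$. The other blocks have two points and are called \emph{links}. Every branch is infinite, and there are at least four branches at each point. By Lemma~\ref{lem:pingpong} and~\eqref{eq:transverse}, different branches at $m$ have disjoint closures, and
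\begin{equation}\label{eq:branches}
 (x|x')_m\le\kappa\quad\text{if $x,x'$ lie in the closures of different branches at $m$}.
\end{equation}
In particular $h_{\Phi(\omega)}\le\kappa$ on $M(\omega)$.

For a block $P$ and $p\in P$, let $M_p$ be the union of $\{p\}$ and all branches at $p$ except the one corresponding to $P$. Then $M(\omega)=\bigcup_{p\in P}M_p$.

\subsection{The glued lamination}

The next lemma says that, away from the points of $M(\omega)$, a leaf looks like a single block. It is important that $R$ does not depend on $\ell$ or on the gluing system.

\begin{lem}[Local picture]\label{lem:local}
Let $\omega\in\Omega$ and $g\in G$.
\begin{enumerate}[(1)]
\item Some block $P\subseteq M(\omega)$ satisfies $h_P(g)\le h_{\Phi(\omega)}(g)+4\kappa$.
\item Given $r$ and $\epsilon>0$, there is $R=R(r,\epsilon,\kappa)$ with the following property. If a block $P$ has $h_P(g)\le r$ and $d(g,P)\ge R$, then $g^{-1}\Phi(\omega)$ and $g^{-1}\ol P$ are at Hausdorff distance less than $\epsilon$, and every point of $M(\omega)$ nearest to $g$ lies in $P$.
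\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $h=h_{\Phi(\omega)}(g)$. By (H2) there are distinct $x,x'\in M(\omega)$ with $(x|x')_g\le h+\delta$. Join them by a reduced path through points $x=p_0,\dots,p_n=x'$. By~\eqref{eq:branches} and (H4), each $p_a$ is within $\kappa+\delta$ of a point $p_a'$ of a fixed geodesic $[x,x']$, with $p_0'=x$ and $p_n'=x'$. Some point of $[x,x']$ is within $h+2\delta$ of $g$, and it lies between $p_a'$ and $p_{a+1}'$ for some $a$. Then $(p_a|p_{a+1})_g\le h+2\kappa+4\delta\le h+4\kappa$. The points $p_a,p_{a+1}$ lie in a common block.

(2) Take $R>r+3\kappa$. Let $p\in P$ and $x\in M_p$. By~\eqref{eq:shadow} there is $p'\in P$ with $(g|p')_p\ge d(g,p)-r-2\delta>\kappa+\delta$. On the other hand $(x|p')_p\le\kappa$ by~\eqref{eq:branches}. Thus (H1) gives $(x|g)_p\le2\kappa$, and so
\[
 (x|p)_g\ge R-2\kappa,\qquad d(g,x)\ge d(g,p)+d(p,x)-4\kappa .
\]
For large $R$, the first inequality puts $g^{-1}M_p$ within $\epsilon/2$ of $g^{-1}p$. Since each $M_p$ is infinite, the Hausdorff estimate follows. If $x\ne p$, then $d(p,x)>\ell/2>4\kappa$, and the second inequality gives $d(g,x)>d(g,p)$.
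\end{proof}

\begin{prop}\label{prop:lamination}
For every gluing system the following hold.
\begin{enumerate}[(1)]
\item The sets $M(\omega)$ are uniformly tied to $\Phi(\omega)$, the map $\Phi$ is continuous, and $L$ is a subset lamination.
\item $\Phi(\omega)\subseteq\bigcup_i\ol V_i$. For $i\ne0$, the set $\Phi(\omega)$ meets $\ol V_i$ exactly when $\omega\in\Omega_i$.
\item Every leaf of $L$ is perfect. If $\Lambda N$ is totally disconnected for all $N\in\Omega^0$, then every leaf is a Cantor set.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Links have bounded diameter, so all blocks are $k$-quasiconvex for some $k$. Lemma~\ref{lem:local}(1) gives $d(g,M(\omega))\le h_{\Phi(\omega)}(g)+4\kappa+k$. We also have $h_{\Phi(\omega)}(g)\le d(g,M(\omega))+\kappa$. Continuity follows from Lemma~\ref{lem:tied}(2). By~\eqref{eq:equivariance}, $L\cap\calC_r$ lies in the compact subset $B_{r+4\kappa+k}\Phi(\Omega)$ of $L$. Hence $L$ is closed.

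(2) This follows from Lemma~\ref{lem:pingpong}, since branches are infinite.

(3) Let $m_a\in M(\omega)$ tend to $\xi\in\Phi(\omega)$. Choose limit points of three different branches at $m_a$. By~\eqref{eq:branches} and (H1), at least two of these points $\zeta$ satisfy $(1|\zeta)_{m_a}\le\kappa+\delta$. Both tend to $\xi$ as $a\to\infty$, so $\xi$ is not isolated.

Let $C\subseteq\Phi(\omega)$ be nonempty and connected. At each $m\in M(\omega)$, the set $C$ lies in the closure of exactly one branch; let $P(m)$ be the corresponding block. Start with $m_0=1$, and as long as possible choose $m_{a+1}\in P(m_a)$ with $P(m_{a+1})\ne P(m_a)$. This produces a reduced path. If it is infinite, then $(1|\xi)_{m_a}\le\kappa$ for all $\xi\in C$, so $m_a\to\xi$ and $C$ is a point.

Otherwise we reach a block $P$ with $P(p)=P$ for all $p\in P$. Then $C$ misses every $\ol{M_p}$. So each $\xi\in C$ is a limit of points $x_a\in M_{p_a}$ with the $p_a\in P$ distinct. For fixed $p\in P$,~\eqref{eq:branches} gives $(x_a|p_a)_p\ge d(p,p_a)-\kappa\to\infty$. Hence $C\subseteq\Lambda P$, and again $C$ is a point if $\Lambda P$ is totally disconnected.
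\end{proof}

\subsection{Induced currents}

Let $\lambda$ be a finite measure on $\Omega$ that is invariant under all moves. Then $M_*\lambda$ is invariant under root changes, so it extends to a process. Taking limit sets gives a $G$-invariant measure $\mu_\lambda$ on $L$, with
\begin{equation}\label{eq:induced}
 \mu_\lambda(f)=\int_\Omega\ \sum_{g\in\Vor(M(\omega))}f\bigl(g^{-1}\Phi(\omega)\bigr)\,d\lambda(\omega).
\end{equation}
For a test function $f$, Proposition~\ref{prop:lamination}(1) shows that only $g$ in a fixed ball contribute and that the integrand is continuous. Thus $\mu_\lambda\in\SC_G(L)$, and $\lambda\mapsto\mu_\lambda$ is linear and continuous.

\begin{defn}[Scaffold]
A \emph{scaffold} is a nonzero process $\sigma$ concentrated on exposed $k$-quasiconvex sets, for some $k$. Let $\sigma^0$ be its restriction to $\{1\in N\}$. A gluing system is \emph{built on} $\sigma$ if $\Omega^0=\supp\sigma^0$.
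\end{defn}

Being exposed and being $k$-quasiconvex are closed conditions on sets containing $1$. So $\supp\sigma^0$ is always an admissible choice of $\Omega^0$.

\begin{prop}[Rare gluing changes little]\label{prop:close}
Fix the data of Convention~\ref{conv:directions}, and let scaffolds $\sigma_j$ converge to $\mu$. For each $j$ take a gluing system built on $\sigma_j$ and an invariant measure $\lambda_j$ that projects to $\sigma_j^0$. Suppose that all labels of nonzero type have length at most some $\ell'$ independent of $j$. Then $\mu_{\lambda_j}\to\mu$.
\end{prop}

\begin{proof}
Fix a test function $f$, and choose $r$ such that $f(\ol Z)\ne0$ implies $h_Z(1)\le r-4\kappa$. Let $\epsilon>0$. By Lemma~\ref{lem:local}(2) and uniform continuity, choose $R>r+\ell'$ so that the two sets compared in that lemma have $f$-values within $\epsilon$.

Fix $\omega=(N,z)$ and write $M=M(\omega)$. For $|g|\ge R$ we compare
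\[
 \mathbf 1_{\Vor(N)}(g)\,f(g^{-1}\ol N)
 \qquad\text{and}\qquad
 \mathbf 1_{\Vor(M)}(g)\,f(g^{-1}\Phi(\omega)).
\]
Suppose first that $g\in\Vor(N)$ and $h_N(g)\le r$. Then $d(g,N)=|g|\ge R$, so $N$ has at least two points and is a block. By Lemma~\ref{lem:local}(2), $g\in\Vor(M)$ and the two terms differ by at most $\epsilon$.

In all other cases the first term vanishes, and we claim that the second does too. If not, then $g\in\Vor(M)\subseteq\Vor(N)$, and some block $P$ has $h_P(g)\le r$ and $d(g,P)\ge|g|\ge R$. Since $1$ is a point of $M$ nearest to $g$, it lies in $P$. Since $R>r+\ell'$, the block $P$ is not a link. So $P=N$, and we are in the first case after all.

Sum over $g$ and integrate, using~\eqref{eq:voronoi} and~\eqref{eq:induced}. We obtain
\[
 |\mu_{\lambda_j}(f)-\sigma_j(f)|\le2\|f\|_\infty|B_R|\,|\sigma_j|+\epsilon\,\sigma_j\{N:h_N(1)\le r\}.
\]
Let $j\to\infty$ and then $\epsilon\to0$, using~\eqref{eq:tight}.
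\end{proof}

\subsection{Recognizing the marked points}

Call $Z\subseteq\ol G$ \emph{$\epsilon$-dense} if every point of $\partial G$ is at $\varrho$-distance less than $\epsilon$ from $Z$.

\begin{prop}[Recognition]\label{prop:recognition}
Suppose that $\xi_1$ has trivial stabilizer and that no other $\xi_i$ lies in its orbit. Given $\epsilon>0$, the following holds for all large $\ell$. Consider any gluing system in which $\{\xi_i:i\ne0,\ \Omega_i=\Omega\}$ is $\epsilon$-dense and no translate of a block is $3\epsilon$-dense. Then
\[
 g^{-1}\Phi(\omega)\in\Phi(\Omega)\quad\Longrightarrow\quad g\in M(\omega).
\]
\end{prop}

\begin{proof}
Let $R=R(5\kappa,\epsilon,\kappa)$ be as in Lemma~\ref{lem:local}. Take $\ell$ so large that each $\ol V_i$ lies in the open $\epsilon$-ball about $\xi_i$, and that $u\ol V_1\cap\ol V_i=\varnothing$ for all $i$ and all $u\in B_R\setminus\{1\}$.

Suppose that $g^{-1}\Phi(\omega)=\Phi(\omega')$. This set is $2\epsilon$-dense, and $h_{\Phi(\omega)}(g)\le\kappa$. So some block $P\subseteq M(\omega)$ has $h_P(g)\le5\kappa$. If $d(g,P)\ge R$, then $g^{-1}P$ is $3\epsilon$-dense, which is excluded. Hence $g=mu$ with $m\in M(\omega)$ and $u\in B_R$. Now $u\Phi(\omega')=\Phi(\omega\cdot m)\subseteq\bigcup_i\ol V_i$, and $\Phi(\omega')$ meets $\ol V_1$. Therefore $u=1$.
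\end{proof}

\section{Approximating currents by scaffolds}\label{sec:scaffolds}

Convention~\ref{conv:directions} is in force. A set is \emph{$D$-separated} if its distinct points are at distance at least $D$.

\begin{defn}[Adapted sequence]
A sequence of scaffolds $\sigma_j$ converging to $\mu$ is \emph{adapted} to $\mu$ if there are constants $C$, $k_j$ and $D_j\to\infty$ with the following property. For $\sigma_j$-almost every $N$, the set $N$ is $D_j$-separated and $k_j$-tied to some $S\in\supp\mu$, and $h_S\le C$ on $N$.
\end{defn}

\begin{prop}\label{prop:scaffolds}
Let $0\ne\mu\in\SC(G)$.
\begin{enumerate}[(1)]
\item If $\mu$ is porous, there is a sequence of scaffolds adapted to $\mu$.
\item If $G$ admits a porous F{\o}lner sequence, there is a sequence of scaffolds converging to $\mu$.
\end{enumerate}
\end{prop}

\begin{proof}
In case~(2) let $(\nu_j)$ be a porous F{\o}lner sequence. In case~(1) let every $\nu_j$ be the unit mass at the set $T=G$. Choose $k$ such that all hulls, and almost all $T$, are $k$-quasiconvex, and put $k_1=k+2\delta$. For $S\in\supp\mu$ let $Q=Q(S,T)$ be the intersection of the $k_1$-neighborhoods of $\Hull S$ and $T$. By Lemma~\ref{lem:tied}, the nonempty sets $Q$ are $(k+5\delta)$-quasiconvex and, for fixed $j$, uniformly porous.

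\emph{Step 1: the marked points.} Put $O=\{x\in\ol G:(x|\xi_0)_1>\ell+\delta\}$. Finitely many translates $uO$ cover $\ol G$. If $d(g,Q)$ is large, then $g^{-1}Q$ has small diameter by quasiconvexity, so it lies in one of these translates. Hence there are integers $r_1\ge r_0\ge1$, independent of $j$, such that every $g$ with $d(g,Q)=r_0$ is within $r_1$ of
\[
 E=\{v\in G: d(v,Q)\le r_1,\ v^{-1}Q\subseteq O\}.
\]

Let $D>r_1+\ell+\delta$. Give the elements of $G$ independent uniform labels in $[0,1]$. Select a maximal $D$-separated subset $N$ of $E$ greedily, in increasing order of label. Almost surely there is no infinite path with steps at most $D$ and decreasing labels. So $N$ is well defined, and it depends equivariantly on $S$, $T$ and the labels. Let $\mathbf m_j$ be the product of $\mu$, $\nu_j$ and the law of the labels. Let $\sigma_{j,D}$ be the distribution of $N$ under $\mathbf m_j$ on the event $Q\ne\varnothing$.

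If $n,n'\in N$ are distinct, choose $x\in Q$ within $r_1$ of $n'$. Then $(n'|x)_n\ge D-r_1>\ell+\delta$ and $n^{-1}x\in O$, so $n^{-1}n'\in U_0$ by (H1). Thus $N$ is exposed. By porosity, every point of $Q$ is within bounded distance of a point $g$ with $d(g,Q)=r_0$. So the Hausdorff distance between $N$ and $Q$ in $(G,d)$ is bounded in terms of $j$ and $D$. Consequently the sets $N$ are uniformly quasiconvex for fixed $j,D$, and $\Lambda N=\Lambda Q$. Also $h_S\le C:=r_1+k_1$ on $N$. In case~(1), $N$ is tied to $S$ with a constant depending only on $D$.

\emph{Step 2: the intensity.} If $1\in N$, then $\Hull S$ and $T$ both meet $B_C$. In particular $|\sigma_{j,D}|<\infty$, and
\[
 \mathbf m_j\{1\in N,\ T\not\supseteq B_D\}\to0\qquad(j\to\infty).
\]
If $1\in N$ and $T\supseteq B_D$, then $Q$ contains at least $D/2-C$ points of length less than $D/2$, because $\Hull S$ contains a line meeting $B_C$. Invariance and separation give the mass-transport estimate
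\[
 \sum_{|g|<D/2}\mathbf m_j\{1\in N,\ g\in Q\}
 =\sum_{|g|<D/2}\mathbf m_j\{g^{-1}\in N,\ 1\in Q\}
 \le\mathbf m_j\{1\in Q\}.
\]
The right side is bounded independently of $j$ and $D$. Therefore
\begin{equation}\label{eq:intensity}
 \limsup_j|\sigma_{j,D}|=O(1/D).
\end{equation}

\emph{Step 3: convergence.} Fix a test function $f$. The set $N$ lies within $r_1$ of the quasiconvex set $Q$. Hence there is $r$, independent of $j$ and $D$, such that $f(\ol N)\ne0$ forces $S\in\calC_r$ and $T\cap B_r\ne\varnothing$. We may assume that $f$ vanishes on $\calH(\partial G)\setminus\calC_r$.

Let $R\ge r+2\delta$, and suppose that
\[
 S\in\calC_r,\qquad T\supseteq B_{R+D},\qquad N\cap B_R=\varnothing.
\]
We claim that the Hausdorff distance between $\ol N$ and $S$ tends to $0$ as $R\to\infty$, uniformly in $j$ and $D$. By~\eqref{eq:shadow}, each point of $N$ has product at least $R-C-2\delta$ with some point of $S$.

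Conversely, let $\xi\in S$. By~\eqref{eq:shadow} and (H4), some geodesic ray in $\Hull S$ runs from $B_{r+2\delta}$ to $\xi$. Its points in $B_{R+D}$ belong to $Q$. If the ray stays within $r_0$ of $Q$, then $\xi\in\Lambda Q=\Lambda N$. Otherwise it contains a point $g\notin B_{R+D}$ with $d(g,Q)=r_0$. Some $n\in N$ is within $r_1+D$ of $g$, and then
\[
 (n|\xi)_1\ge R-r_1-2r-5\delta .
\]
This proves the claim.

The $\nu_j$-measure of the sets that meet $B_r$ but do not contain $B_{R+D}$ tends to $0$, and $\nu_j\{T\supseteq B_{R+D}\}\to1$. So for every $\epsilon>0$ there is $R$, independent of $D$, with
\[
 \limsup_j|\sigma_{j,D}(f)-\mu(f)|\le\epsilon\,\mu(\calC_r)+2\|f\|_\infty|B_R|\limsup_j|\sigma_{j,D}|.
\]
By~\eqref{eq:intensity}, the left side tends to $0$ as $D\to\infty$. Convergence against test functions is the vague convergence of Radon measures on a locally compact second countable space, so it is metrizable. A diagonal sequence with $D\to\infty$ has the required properties.
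\end{proof}

For counting currents there is a simpler choice, needed in Section~\ref{sec:orbit}.

\begin{lem}\label{lem:periodic}
Let $H\le G$ be a nontrivial quasiconvex free subgroup with $\Lambda H\ne\partial G$, and let $c>0$. There is a sequence of scaffolds adapted to $c\eta_H$ such that each $\supp\sigma_j^0$ is a single point.
\end{lem}

\begin{proof}
By north--south dynamics and minimality, we may conjugate $H$ so that $\Lambda H\subseteq U_0$. Then all but finitely many elements of $H$ lie in $U_0$. By residual finiteness, $H$ has a $j$-separated subgroup $H_j$ of finite index. For large $j$ it is exposed. Put
\[
 \sigma_j=\frac{c}{[H:H_j]}\sum_{gH_j\in G/H_j}\delta_{gH_j}.
\]
Then $\sigma^0_j$ is concentrated at $H_j$, and $|\sigma_j|\to0$. The coset $gH_j$ is tied to $g\Lambda H$, and $h_{g\Lambda H}$ is bounded on it independently of $j$ and $g$.

Only finitely many cosets $gH$ contribute to the integrals of a given test function. In each of them, all but at most $|B_R|$ cosets of $H_j$ miss $B_R$. By~\eqref{eq:shadow}, the closure of such a coset is close to $g\Lambda H$ when $R$ is large. Hence $\sigma_j\to c\eta_H$.
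\end{proof}

\section{Uniquely ergodic approximation and universality}\label{sec:approx}

In this section $G$ acts faithfully on $\partial G$.

\subsection{The symbolic inputs}

A nonatomic probability measure of full support on a Cantor space is \emph{good} if, whenever clopen sets $U,V$ have measures $u<v$, the set $V$ has a clopen subset of measure $u$. Akin~\cite{Akin05} proved that every good measure is the unique invariant probability measure of a minimal homeomorphism.

\begin{lem}\label{lem:akin}
Let $\lambda^0$ be a probability measure of full support on a compact zero-dimensional metrizable space $\Omega^0$. There are a Cantor space $Z_0$, a probability measure $\zeta$ on $Z_0$, and a minimal homeomorphism $\tau$ of $\Omega^0\times Z_0$ whose only invariant probability measure is $\lambda^0\times\zeta$.
\end{lem}

\begin{proof}
Let $\mathbb F$ be the countable field generated by the measures of the clopen subsets of $\Omega^0$. Let $(p_n)$ list each element of $\mathbb F\cap(0,1)$ infinitely often. Take $Z_0=\{0,1\}^{\mathbb N}$ with the product measure $\zeta$ for which $\zeta\{z_n=0\}=p_n$. Then $\lambda^0\times\zeta$ is nonatomic, has full support, and takes values in $\mathbb F$ on clopen sets. Given clopen sets $U,V$ of measures $0<u<v$, choose $n$ such that $p_n=u/v$ and $V$ does not depend on $z_n$. Then $V\cap\{z_n=0\}$ has measure $u$. So the measure is good.
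\end{proof}

Fix a nonempty metrizable Choquet simplex $\calK$. By Downarowicz~\cite{Dow91}, there is a minimal subshift $Y\subseteq\{0,1\}^\Z$ whose simplex of invariant probability measures is affinely homeomorphic to $\calK$.

With $b$ as in Lemma~\ref{lem:letters}, let $W\subseteq\{1,\dots,b\}^\Z$ be the subshift of the substitution
\[
 \theta:\quad 1\mapsto12,\quad 2\mapsto13,\quad\dots,\quad b-1\mapsto1b,\quad b\mapsto1 .
\]
This substitution is primitive and has irrational Perron eigenvalue. So $W$ is an infinite minimal subshift with a unique invariant probability measure $\lambda_W$; see~\cite{Que10}. Note that $\theta$ is an automorphism of the free group $F_b$.

\subsection{The gluing system}

\begin{conv}[Order of choices]\label{conv:system}
Let $\mu\ne0$ be porous and put $L_0=\supp\mu$. Choose $\epsilon>0$ such that no set $S\cup\{x,x'\}$, with $S\in L_0$ and $x,x'\in\ol G$, is $4\epsilon$-dense. This is possible: otherwise a Hausdorff limit of such sets would contain the perfect set $\partial G$, forcing $\partial G\in L_0$.

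Using Lemma~\ref{lem:boundary}(2), choose $q$ and directions $\xi_i$ that satisfy the hypothesis of Proposition~\ref{prop:recognition} and for which $\{\xi_i:b+6<i\le q\}$ is $\epsilon$-dense. Take $\ell$ so large that the proposition applies and that the sets $\ol V_i$ do not cover $\partial G$. Fix an $i$-letter $t_i$ for each $i>0$, and $4$-letters $g_1,\dots,g_b$ that generate $G$. Finally, take scaffolds $\sigma_j$ adapted to $\mu$.

For each $j$ let $\Omega^0=\supp\sigma_j^0$ and $\lambda^0=\sigma_j^0/|\sigma_j|$. Take $Z_0,\zeta,\tau$ from Lemma~\ref{lem:akin}. If $\Omega^0$ is a point, we may take $Z_0$ to be a point instead. Define a gluing system on
\[
 \Omega=(\Omega^0\times Z_0)\times Y\times W,
\]
with coordinates $y\in Y$ and $w\in W$, as follows.
\begin{itemize}
\item The maps $\phi_1,\phi_2,\phi_3$ act on the three factors, by $\tau$ and by the two shifts. They define an action of $\Z^3$.
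\item $\phi_4=\phi_3$.
\item $\phi_5=\chi$ is any homeomorphism of $\Omega$ preserving all $\Z^3$-invariant measures.
\item $\phi_6$ is the identity of $\{y_0=1\}$, and $\phi_{6+a}$ is the identity of $\{w_0=a\}$ for $1\le a\le b$.
\item The remaining maps $\phi_i$ are the identity of $\Omega$.
\end{itemize}
The labels are $c_4=g_{w_0}$ and $c_i=t_i$ for $i\ne4$.
\end{conv}

Types $1$--$3$ control the invariant measures, and type $4$ makes $L$ filling. Type $5$ is needed only for Theorem~\ref{main:orbit}. The other types make the coding recoverable.

The $\Z^3$-action is minimal. By unique ergodicity of the first and third factors, its invariant measures of mass $|\sigma_j|$ are exactly
\begin{equation}\label{eq:measures}
 \lambda=\sigma_j^0\times\zeta\times\beta\times\lambda_W,
\end{equation}
where $\beta$ is an invariant probability measure on $Y$. All of them are invariant under every move.

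\begin{prop}\label{prop:main}
Let $\calU$ be a neighborhood of $\mu$. For all large $j$ the following hold.
\begin{enumerate}[(1)]
\item If $g^{-1}\Phi(\omega)\in\Phi(\Omega)$, then $g\in M(\omega)$. Moreover $\Phi(\omega)$ determines the coordinates $y$ and $w$ of $\omega$.
\item $L$ is minimal and uncountable, with perfect nowhere dense leaves. They are Cantor sets if the leaves of $L_0$ are totally disconnected.
\item For $\lambda$ as in~\eqref{eq:measures}, the restriction of $\mu_\lambda$ to $\Phi(\Omega)$ is $\Phi_*\lambda$. These currents $\mu_\lambda$ form a base of $\SC_G(L)$ that is affinely homeomorphic to $\calK$ and contained in $\calU$.
\item $L$ is filling.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $N$ and $S$ be as in the definition of an adapted sequence, and let $g\in G$. All points of $N$, except possibly one, are at distance at least $D_j/2$ from $g$. For large $j$,~\eqref{eq:shadow} therefore puts $g^{-1}N$ in the $\epsilon$-neighborhood of $g^{-1}S\cup\{x\}$ for some $x$. So no translate of $N$ is $3\epsilon$-dense. This is a closed condition on $N$, so it holds throughout $\Omega^0$. Two-point sets are not $3\epsilon$-dense either. The first assertion now follows from Proposition~\ref{prop:recognition}.

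By Proposition~\ref{prop:lamination}(2), $\Phi(\omega)$ determines $y_0$ and $w_0$. Since
\begin{equation}\label{eq:factor}
 \Phi(\phi_i\omega)=t_i^{-1}\Phi(\omega)\qquad(i=1,2,3),
\end{equation}
it determines all of $y$ and $w$.

(2) The preimage under $\Phi$ of a nonempty sublamination of $L$ is nonempty, closed and $\Z^3$-invariant, so it is all of $\Omega$. Thus $L$ is minimal. It is uncountable by~(1), because $W$ is. Since the sets $\ol V_i$ do not cover $\partial G$, we have $\partial G\notin L$. The leaves are then nowhere dense by Lemma~\ref{lem:boundary}(1). By Lemma~\ref{lem:tied}(2), $\Lambda N\in L_0$ for all $N\in\Omega^0$. The remaining assertions follow from Proposition~\ref{prop:lamination}(3).

(3) Apply~\eqref{eq:induced} to a Borel function supported on $\Phi(\Omega)$. By~(1), only $g=1$ contributes. So $\mu_\lambda$ restricts to $\Phi_*\lambda$.

Now let $\rho\in\SC_G(L)$. By~\eqref{eq:factor}, the $\Z^3$-action descends to the compact set $\Phi(\Omega)$, and it preserves the finite measure $\rho|_{\Phi(\Omega)}$. Since $\Z^3$ is amenable, this measure is $\Phi_*\lambda$ for some $\Z^3$-invariant $\lambda$. Then $\rho$ and $\mu_\lambda$ agree on $\Phi(\Omega)$, and hence on $L=G\,\Phi(\Omega)$.

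By~(1), $\Phi_*\lambda$ determines the $Y$-marginal of $\lambda$. So $\beta\mapsto\mu_\lambda$ is a continuous affine bijection from a copy of $\calK$ onto a base of $\SC_G(L)$. If for infinitely many $j$ this base contained a current outside $\calU$, those currents would contradict Proposition~\ref{prop:close}.

(4) Suppose that a leaf lies in $\Lambda H$, where $H$ is quasiconvex. Put
\[
 F(\omega)=\{gH\in G/H:\Phi(\omega)\subseteq g\Lambda H\}.
\]
Since $h_{\Phi(\omega)}(1)\le\kappa$, all these cosets meet a fixed ball, so they belong to a fixed finite set. Continuity of $\Phi$ then gives $F(\omega')\subseteq F(\omega)$ for $\omega'$ near $\omega$. Also $F(\omega\cdot m)=m^{-1}F(\omega)$. Thus $\#F$ is upper semicontinuous and $\Z^3$-invariant. By minimality it is constant, and by assumption it is positive. Hence $F$ is locally constant.

Fix the first two coordinates of $\omega$ and regard $F$ as a function of $w\in W$. For some $a$ it depends only on $w_{-a},\dots,w_a$. Let $\pi:F_b\to G$ be the epimorphism sending each letter $e$ to $g_e$, and let $\mathsf s$ be the shift. Moves of type $4$ give
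\begin{equation}\label{eq:cocycle}
 F(w)=\pi(w_0\cdots w_{n-1})\,F(\mathsf s^nw)\qquad(n\ge1).
\end{equation}
Taking $n=a$ shows that $F(w)$ depends only on $w_0,\dots,w_{2a}$.

Choose $n$ such that the word $\theta^{n-1}(1)$ has length greater than $2a$. Every word $\theta^n(e)$ begins with it. So $F(\theta^nw)$ is a set $F_*$ independent of $w\in W$. Shifting $\theta^nw$ by the length of $\theta^n(w_0)$ gives $\theta^n(\mathsf sw)$. Therefore~\eqref{eq:cocycle} yields $\pi(\theta^n(e))F_*=F_*$ for every letter $e$. Since $\pi\theta^n$ is onto, the finite nonempty set $F_*\subseteq G/H$ is $G$-invariant. Thus $H$ has finite index.
\end{proof}

\subsection{The approximation theorem}

\begin{proof}[Proof of Theorem~\ref{main:approx}]
Suppose that $\calU$ contains a porous current $\mu$. If $\mu=0$, replace it by a small multiple of the counting current of an infinite cyclic subgroup. Proposition~\ref{prop:scaffolds}(1) supplies adapted scaffolds. Proposition~\ref{prop:main}, with $\chi$ the identity, gives~(3) and the assertion about Cantor leaves.

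Taking $\calK$ to be a point shows that (3) implies (2). Finally, a support-uniquely ergodic current whose support contains $\partial G$ is proportional to $\eta_G$. So (2) implies (1).
\end{proof}

\section{Density in the space of subset currents}\label{sec:density}

\begin{prop}\label{prop:criterion}
The following are equivalent.
\begin{enumerate}[(1)]
\item The porous currents are dense in $\SC(G)$.
\item $\eta_G$ is a limit of porous currents.
\item $G$ admits a porous F{\o}lner sequence.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (1) implies (2). Suppose that porous currents $\mu_j$ tend to $\eta_G$. Let $\nu_j$ be the image of $\mu_j$ under the map sending $S$ to the $2\delta$-neighborhood $T(S)$ of $\Hull S$. By Lemma~\ref{lem:tied}, these sets are uniformly quasiconvex and, for fixed $j$, uniformly porous. Since $h_{\partial G}=0$, (H2) shows that $T(S)\supseteq B_t$ for all $S$ in some neighborhood of $\partial G$. If $T(S)$ meets $B_t$, then $S$ lies in the compact set $\calC_{t+2\delta}$. Weak-* convergence to the unit mass at $\partial G$ now gives both F{\o}lner limits. This proves~(3).

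Assume~(3), and let $0\ne\mu\in\SC(G)$. Take $q=2$, and take $\ell$ so large that the sets $\ol V_i$ do not cover $\partial G$. Proposition~\ref{prop:scaffolds}(2) gives scaffolds $\sigma_j\to\mu$. On each of them build the gluing system with $Z$ a point, $\phi_1=\phi_2=\mathrm{id}$, and fixed constant labels. Let $\lambda_j=\sigma_j^0$. The currents $\mu_{\lambda_j}$ are porous by Proposition~\ref{prop:lamination}, and they tend to $\mu$ by Proposition~\ref{prop:close}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:density}]
A non-rational support-uniquely ergodic current is porous. The first two assertions therefore follow from Theorem~\ref{main:approx} and Proposition~\ref{prop:criterion}.

\emph{Cubulated groups.} Let $G$ act properly and cocompactly on a $\operatorname{CAT}(0)$ cube complex $X$. We use the combinatorial metric on vertices and fix a vertex $o$. By~\cite[Section~3]{CS11}, some hyperplane $\mathfrak w$ is essential: both of its sides contain points of $Go$ arbitrarily far from it. Its stabilizer $H$ is quasiconvex and has infinite index. Quasiconvex subgroups of $G$ are separable, by Agol and Haglund--Wise~\cite[Corollary~1.2]{Agol13},~\cite{HW08}. So there are finite-index subgroups $G_j\ge H$ with $[G:G_j]\to\infty$.

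The hyperplanes in $G_j\mathfrak w$ divide the vertices of $X$ into convex cells. Choose $\Delta$ such that every vertex is within $\Delta$ of $Go$. For a cell $C$ put $T_C=\{g\in G:d(go,C)\le\Delta\}$. The orbit map is a quasi-isometry, so these sets are quasiconvex with a constant independent of $C$ and $j$. Define
\[
 \nu_j=\frac1{[G:G_j]}\sum_{uG_j\in G/G_j}\ \sum_C\delta_{uT_C}.
\]

Given $t$, let $X_t$ be a ball about $o$ containing the $\Delta$-neighborhood of $B_to$. The families $uG_j\mathfrak w$ are pairwise disjoint, because $H\le G_j$. So the number of them that cross an edge of $X_t$ is bounded independently of $j$. Each such family contributes at most $|X_t|$ sets meeting $B_t$. Every other family contributes exactly one, and that set contains $B_t$. This gives the two F{\o}lner limits.

For porosity, choose $g_+,g_-$ with $g_\pm o$ on opposite sides of $\mathfrak w$ and very far from it. For every $v\in G_j$, a cell $C$ lies on one side of $v\mathfrak w$. So one of the points $vg_\pm$ is far from $T_C$. Since $G_j$ has finite index, the sets $uT_C$ are uniformly porous for fixed $j$. Thus $(\nu_j)$ is a porous F{\o}lner sequence.

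\emph{Real hyperbolic lattices.} Let $G$ be a uniform lattice in $J=\Isom(\mathbb H^n)$, and identify $\partial G$ with the sphere $\mathbb S=\partial\mathbb H^n$. Choose a uniform arithmetic lattice $G'\le J$ of simple type. It is cubulated by~\cite{BW12}. By the preceding case, there are porous $G'$-currents $\mu_j\to\delta_{\mathbb S}$. Average them with respect to the invariant probability measure on $J/G'$:
\[
 \ol\mu_j=\int_{J/G'}u_*\mu_j\,du .
\]
These measures are $J$-invariant, and hence $G$-invariant. Let $D\subseteq J$ be a relatively compact fundamental domain. The support of $\ol\mu_j$ lies in the closed set $\ol D\cdot\supp\mu_j$, which does not contain $\mathbb S$. For $f\in C_c(\calH(\mathbb S))$, the function $\ol f(S)=\int_Df(uS)\,du$ is also in $C_c(\calH(\mathbb S))$. Hence $\ol\mu_j(f)=\mu_j(\ol f)\to f(\mathbb S)$. So $\eta_G$ is a limit of porous currents.

\emph{Property \textup{(T)}.} Suppose that $G$ has property~(T) and that porous currents $\mu_j$ tend to $\eta_G$. Choose $f\in C_c(\calH(\partial G))$ with $f(\partial G)=1$. In $L^2(\mu_j)$ we have $\|f\|\to1$, and $\|gf-f\|\to0$ for every $g$. So for large $j$ there is an invariant unit vector $f_0$, and $|f_0|^2\mu_j$ is an invariant probability measure. If $t$ has infinite order and $t^-\notin S$, then $t^nS$ leaves every compact subset of $\calH(\partial G)$. By Poincar\'e recurrence, almost every $S$ therefore contains all the points $t^-$. Thus $S=\partial G$ almost surely, contradicting porosity.
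\end{proof}

\section{Orbit equivalence relations}\label{sec:orbit}

\subsection{Making one generator continuous}

Let a countable group $\Gamma$ act on a Cantor space $\Omega$. Let $\lambda_1,\lambda_2,\dots$ be finitely or countably many distinct nonatomic ergodic invariant probability measures, and put $\lambda=\sum2^{-i}\lambda_i$. The following lemma is a back-and-forth argument in the spirit of~\cite{KO06}.

\begin{lem}\label{lem:straighten}
Let $\psi$ be an automorphism of $(\Omega,\lambda)$ preserving each $\lambda_i$. There is a homeomorphism $\chi$ of $\Omega$ that preserves every $\Gamma$-invariant measure and satisfies $\chi(\omega)\in\Gamma\psi(\omega)$ for $\lambda$-almost every $\omega$.
\end{lem}

\begin{proof}
Let $[\Gamma]$ be the full group of the orbit relation on $(\Omega,\lambda)$, with the complete metric $\lambda\{\alpha\ne\alpha'\}$. Let $[[\Gamma]]$ be the group of homeomorphisms that agree locally with elements of $\Gamma$. We use two facts.

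(a) Suppose that finite Borel partitions $(E_a)$ and $(E'_a)$ satisfy $\lambda_i(E_a)=\lambda_i(E_a')$ for all $i,a$. Then some element of $[\Gamma]$ maps each $E_a$ to $E_a'$ and is the identity on $\bigcup_a(E_a\cap E_a')$. This follows from ergodicity, since the $\lambda_i$ are concentrated on disjoint invariant sets.

(b) If $\alpha\in[\Gamma]$ preserves each atom of a clopen partition, then it is a limit of elements of $[[\Gamma]]$ that do the same. By Rokhlin's lemma, $\alpha$ is a limit of periodic elements of its own full group, and each of these is a product of two involutions in that group. So we may assume that $\alpha$ is an involution. Outside a set of small measure, it exchanges finitely many pairs of disjoint compact sets, each pair within one atom and by one element of $\Gamma$. Enlarge these to small disjoint clopen sets, exchange them by the same elements, and fix all other points.

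We construct increasing clopen partitions $\calP_n$ and elements $\gamma_n\in[[\Gamma]]$, $\alpha_n\in[\Gamma]$, starting with trivial ones. For $P\in\calP_n$ we require
\[
 \alpha_n\psi P=\gamma_nP\ \text{ modulo null sets},\qquad\gamma_{n+1}P=\gamma_nP .
\]
Given stage $n$, let $\calP$ be a clopen refinement of $\calP_n$ such that $\calP$ and $\gamma_n\calP$ have mesh less than $2^{-n}$. The map $\vartheta=\gamma_n^{-1}\alpha_n\psi$ preserves every $\lambda_i$ and every atom of $\calP_n$. By (a) and (b), there is $\beta\in[[\Gamma]]$, preserving the atoms of $\calP_n$, with the following property. For every $P\in\calP$, the set $\beta P$ is as close in measure as we wish to $\vartheta P$ if $n$ is even, and to $\vartheta^{-1}P$ if $n$ is odd. Put
\[
 (\calP_{n+1},\gamma_{n+1})=
 \begin{cases}(\calP,\ \gamma_n\beta)&n\text{ even},\\ (\beta\calP,\ \gamma_n\beta^{-1})&n\text{ odd}.\end{cases}
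\]
For $P\in\calP_{n+1}$, the sets $\alpha_n\psi P$ and $\gamma_{n+1}P$ are then close and have equal $\lambda_i$-measures. By (a), we can choose $\alpha_{n+1}$ within $2^{-n}$ of $\alpha_n$.

The meshes of $\calP_n$ and of $\gamma_n\calP_n$ both tend to $0$. So there is a homeomorphism $\chi$ with $\chi P=\gamma_nP$ for all $n$ and $P\in\calP_n$. It preserves every $\Gamma$-invariant measure. If $\alpha=\lim\alpha_n$, then $\alpha\psi$ and $\chi$ agree modulo null sets on every clopen set. Hence $\chi=\alpha\psi$ almost everywhere.
\end{proof}

We also need a standard observation about cost; compare~\cite{Gab00}.

\begin{lem}\label{lem:amplify}
An ergodic measure-preserving relation $\calR$ of finite cost on a nonatomic standard probability space is stably isomorphic to a relation, on such a space, generated by an ergodic hyperfinite subrelation and one automorphism.
\end{lem}

\begin{proof}
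The relation $\calR$ contains an ergodic hyperfinite subrelation $\calR_0$; see~\cite[Theorem~3.5]{Kec10}. Choose a graphing of $\calR$ of cost at most an integer $n$. Let $\calR'$ and $\calR_0'$ be the products of $\calR$ and $\calR_0$ with the full relation on $n$ points, and normalize the measure. Then $\calR'$ is generated by $\calR_0'$ and partial isomorphisms whose domains have total measure at most $1$. Since $\calR_0'$ is ergodic, we may compose these on both sides with partial isomorphisms of $\calR_0'$ so that their domains become disjoint and their ranges become disjoint. Extend their union to an automorphism by one more partial isomorphism of $\calR_0'$.
\end{proof}

\subsection{The realization theorem}

\begin{proof}[Proof of Theorem~\ref{main:orbit}]
(1) The compact set $\{S:1\in\Hull S\}$ meets every orbit. Hulls are uniformly quasiconvex. So there is $R$ such that any two points of a hull are joined within it by a sequence with steps at most $R$. The orbit relation on this compact set is therefore generated by the partial maps given by the elements of $B_R$. Hence its cost is finite.

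(2) Let $\mu=\eta_H$ with $H$ infinite cyclic. For the last assertion of the theorem, take instead a nonzero rational current $\mu=c\eta_H$ in the given open set, with $H$ of infinite index. Such a current exists because rational currents are dense~\cite{KN13,Sas22}, while those with $H$ of finite index lie on the nowhere dense ray through $\eta_G$. In both cases $H$ is free and quasiconvex, and $\mu$ is porous with totally disconnected leaves.

Apply Convention~\ref{conv:system} with the scaffolds of Lemma~\ref{lem:periodic} and with $Z_0$ a point. Then $\Omega=Y\times W$ is a Cantor space, and the $\Z^3$-action factors through $\Z^2$. Let $\beta_i$ be the measure on $Y$ corresponding to $e_i$, and put $\lambda_i=\beta_i\times\lambda_W$. The $\Z^2$-orbit relation on $(\Omega,\lambda_i)$ is nonatomic, ergodic and hyperfinite.

By Dye's theorem (see~\cite{KM04}), all such relations are isomorphic. So Lemma~\ref{lem:amplify} gives an automorphism $\psi_i$ of $(\Omega,\lambda_i)$ such that $\Z^2$ and $\psi_i$ generate a relation stably isomorphic to $\calR_i$. The $\lambda_i$ are mutually singular, so the $\psi_i$ combine into one automorphism $\psi$. Let $\phi_5=\chi$ be the homeomorphism given by Lemma~\ref{lem:straighten}. Then $\Z^2$ and $\chi$ generate the same relation as $\Z^2$ and $\psi_i$, $\lambda_i$-almost everywhere.

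Take $j$ large. By Proposition~\ref{prop:main}(1), $\Phi$ is injective, and it identifies the $G$-orbit relation on $\Phi(\Omega)$ with the relation generated by the moves. Every move either fixes its starting point or applies an element of $\Z^2$ or $\chi^{\pm1}$. By Proposition~\ref{prop:main}(3), the current corresponding to $e_i$ restricts on $\Phi(\Omega)$ to a multiple of $\Phi_*\lambda_i$. Its orbit relation is thus stably isomorphic to $\calR_i$. The other assertions are contained in Proposition~\ref{prop:main}.
\end{proof}

\begin{thebibliography}{BFH97}

\bibitem[Ago13]{Agol13}
I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. \textbf{18} (2013), 1045--1087.

\bibitem[Aki05]{Akin05}
E. Akin, \emph{Good measures on Cantor space}, Trans. Amer. Math. Soc. \textbf{357} (2005), 2681--2722.

\bibitem[BW12]{BW12}
N. Bergeron and D. T. Wise, \emph{A boundary criterion for cubulation}, Amer. J. Math. \textbf{134} (2012), 843--859.

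\bibitem[BFH97]{BFH97}
M. Bestvina, M. Feighn and M. Handel, \emph{Laminations, trees, and irreducible automorphisms of free groups}, Geom. Funct. Anal. \textbf{7} (1997), 215--244.

\bibitem[Bon91]{Bon91}
F. Bonahon, \emph{Geodesic currents on negatively curved groups}, in \emph{Arboreal group theory}, Math. Sci. Res. Inst. Publ., vol.~19, Springer, 1991, 143--168.

\bibitem[Bow15]{Bow15}
L. Bowen, \emph{Invariant random subgroups of the free group}, Groups Geom. Dyn. \textbf{9} (2015), 891--916.

\bibitem[BH99]{BH99}
M. Bridson and A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem[CS11]{CS11}
P.-E. Caprace and M. Sageev, \emph{Rank rigidity for CAT(0) cube complexes}, Geom. Funct. Anal. \textbf{21} (2011), 851--891.

\bibitem[DFW19]{DFW19}
F. Dahmani, D. Futer and D. T. Wise, \emph{Growth of quasiconvex subgroups}, Math. Proc. Cambridge Philos. Soc. \textbf{167} (2019), 505--530.

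\bibitem[Dow91]{Dow91}
T. Downarowicz, \emph{The Choquet simplex of invariant measures for minimal flows}, Israel J. Math. \textbf{74} (1991), 241--256.

\bibitem[Gab00]{Gab00}
D. Gaboriau, \emph{Co\^ut des relations d'\'equivalence et des groupes}, Invent. Math. \textbf{139} (2000), 41--98.

\bibitem[GW97]{GW97}
E. Glasner and B. Weiss, \emph{Kazhdan's property T and the geometry of the collection of invariant measures}, Geom. Funct. Anal. \textbf{7} (1997), 917--935.

\bibitem[Gro87]{Gro87}
M. Gromov, \emph{Hyperbolic groups}, in \emph{Essays in group theory}, Math. Sci. Res. Inst. Publ., vol.~8, Springer, 1987, 75--263.

\bibitem[HW08]{HW08}
F. Haglund and D. T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. \textbf{17} (2008), 1551--1620.

\bibitem[Kap26]{Kap26}
I. Kapovich, \emph{Uniquely ergodic branching subset currents on free and surface groups}, arXiv:2610.05581, 2026.

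\bibitem[KN13]{KN13}
I. Kapovich and T. Nagnibeda, \emph{Subset currents on free groups}, Geom. Dedicata \textbf{166} (2013), 307--348.

\bibitem[Kec10]{Kec10}
A. S. Kechris, \emph{Global Aspects of Ergodic Group Actions}, Math. Surveys Monogr., vol.~160, Amer. Math. Soc., 2010.

\bibitem[KM04]{KM04}
A. S. Kechris and B. D. Miller, \emph{Topics in Orbit Equivalence}, Lecture Notes in Math., vol.~1852, Springer, 2004.

\bibitem[KO06]{KO06}
I. Kornfeld and N. Ormes, \emph{Topological realizations of families of ergodic automorphisms, multitowers and orbit equivalence}, Israel J. Math. \textbf{155} (2006), 335--357.

\bibitem[Que10]{Que10}
M. Queff\'elec, \emph{Substitution Dynamical Systems---Spectral Analysis}, 2nd ed., Lecture Notes in Math., vol.~1294, Springer, 2010.

\bibitem[Sas22]{Sas22}
D. Sasaki, \emph{Subset currents on surfaces}, Mem. Amer. Math. Soc. \textbf{278} (2022), no.~1368.

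\end{thebibliography}
\end{document}
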